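# Proof of the Tendency towards Maximum Complexity in Isolated Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calbet and López-Ruiz found numerically that the gap $C_{\max}-C$ between the maximum and the actual LMC complexity of the tetrahedral gas never increases. This law is proved here for all initial conditions. The gap is also shown to decay as $e^{-3t}$, with an exponent that is exact for every trajectory off the maximum complexity paths. With eight or more states the law fails. We replace it by two laws that hold for any number of states and for broad classes of dynamics: the disequilibrium deficit $D_{\max}-D$ decreases, and the relative complexity $C/C_{\max}$ increases. The maximum complexity paths of the gas turn out to be its paths of minimum entropy production.

## I. Introduction

The LMC complexity $C$ is the product of the entropy $H$ and the disequilibrium $D$ [1]. The exact results that bear on it fall into two groups.

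The first group is static. It includes the location of the absolute maximum of $C$ [2], the exact range of the pair $(H,D)$ found by Harremoës and Topsøe [3], and the extension by Berry and Sanders to other pairs of entropies [4]. These results fix the maximum complexity $C_{\max}$ at a given entropy, but do not say how a system moves below it.

The second group concerns linear evolutions. The monotonicity of $C$ under certain stochastic maps is studied in Ref. [5]. Gu and Polyanskiy [6] showed that, for linear relaxation to equiprobability, the entropy production at fixed entropy is least when all probabilities except the largest are equal. Neither work controls the distance to $C_{\max}$.

That distance was examined by Calbet and López-Ruiz [7] in a nonlinear Boltzmann model, the tetrahedral gas. They proved that $D$ decreases and studied small perturbations of the maximum complexity path. Their main finding,

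$$\frac{d(C_{\max}-C)}{dt}\le0,\tag{1}$$

was verified numerically. It was later used to describe a one-dimensional gas [8] and is reviewed in Ref. [9]. We know of no earlier proof.

In this paper we prove Eq. (1), find its sharp exponential rate, and obtain laws that replace it for any number of states. Section II fixes the notation. General evolutions are treated in Sec. III, and the tetrahedral gas and its $N$-state extension in Sec. IV. Section V gives the conclusions. The proofs are in the Appendices.

## II. Definition of the complexity deficit

For a distribution $f$ on $N\ge3$ states, labeled so that $f_1\ge\dots\ge f_N$, let

$$S=-\sum_if_i\ln f_i,\qquad H=\frac S{\ln N},\qquad D=\sum_if_i^2-\frac1N,\qquad C=DH.\tag{2}$$

There is a unique distribution

$$g=(a,b,\dots,b),\qquad a\ge b,\qquad a+(N-1)b=1,\tag{3}$$

with the same entropy as $f$. It attains $D_{\max}$ and $C_{\max}$ [3,7]. As the entropy varies, $g$ and its permutations trace the $N$ *maximum complexity paths*. We define the disequilibrium deficit $\Delta$ by

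$$\Delta=D_{\max}-D=\sum_ig_i^2-\sum_if_i^2,\qquad C_{\max}-C=H\Delta.\tag{4}$$

Let $\Lambda(x,y)=(x-y)/\ln(x/y)$ be the logarithmic mean. Since $dD_{\max}/da=2(a-b)$ and $dS/da=-\ln(a/b)$,

$$\frac{dD_{\max}}{dS}=-2L,\qquad L\equiv\Lambda(a,b).\tag{5}$$

Time derivatives are taken at nonuniform distributions with all $f_i>0$. The integrated inequalities extend to other initial conditions by continuity.

We need one static fact, which is essentially the theorem of Ref. [4]. One has $f_N\le b<f_1\le a$, and

$$\sum_iF(f_i)\le\sum_iF(g_i)\quad\text{if }xF''(x)\text{ is nondecreasing on }[f_N,a].\tag{6}$$

If $xF''$ is strictly increasing, equality requires $f=g$. Appendix A gives a short proof. The choices $F=x^2$ and $F=\ln x$ show that, for $f\ne g$,

$$\Delta>0,\qquad B\equiv\sum_i\ln g_i-\sum_i\ln f_i>0.\tag{7}$$

The second inequality also appears in Ref. [6].

## III. Complexity versus time

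### A. Leveling evolutions

By Eq. (5), any evolution satisfies

$$\dot\Delta=2\sum_i\dot f_i\,\psi(f_i),\qquad \psi(x)\equiv L\ln\frac xb-(x-b).\tag{8}$$

The function $\psi$ is concave and vanishes at $b$ and $a$. We call an evolution *leveling* if

$$f_i\ge f_j\ \Longrightarrow\ \dot f_i\le\dot f_j,\tag{9}$$

so that no difference between two probabilities grows. Chebyshev's sum inequality then gives $\dot H\ge0$ and $\dot D\le0$. There is a third restriction: *for every $N$ and every leveling evolution,*

$$\frac{d(D_{\max}-D)}{dt}=\frac d{dt}\,\frac{C_{\max}-C}{H}\le0.\tag{10}$$

### B. Relative complexity

Call a leveling evolution *convex* if, at each instant, $\dot f_i=V(f_i)$ for some convex function $V$. This function may depend on the time and on the whole distribution. Linear relaxation, $\dot f_i=1/N-f_i$, and the gases of Sec. IV are examples. *For every $N$ and every convex leveling evolution,*

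$$\frac d{dt}\,\frac C{C_{\max}}\ \ge\ \frac{LB}{ND_{\max}^2}\,|\dot D|\ \ge\ 0.\tag{11}$$

Equations (10) and (11) are proved in Appendix B.

Since $C_{\max}-C=C_{\max}(1-C/C_{\max})$, Eq. (1) follows wherever $C_{\max}$ decreases with $H$. By Eq. (5), this happens when

$$\frac{N-1}N(a-b)\ln\frac ab\le2S.\tag{12}$$

The left side increases with $a$ and the right side decreases. Condition (12) therefore reads $H\ge H_*$, where $H_*$ locates the peak of $C_{\max}$. Hence *every convex leveling evolution obeys Eq. (1) for $H\ge H_*$.*

### C. Behavior for large $N$

Consider the distributions

$$f=(p,p,x,\dots,x),\qquad p>x>0.\tag{13}$$

Any smooth dynamics invariant under permutations of the states preserves this form. On this family $\dot D=-2\Lambda(p,x)\dot S$, so

$$\frac{d(C_{\max}-C)}{dt}=\dot H\,\bigl\{\Delta-2S\,[L-\Lambda(p,x)]\bigr\}.\tag{14}$$

The factor in braces does not depend on the dynamics. Appendix C shows that *for every $N\ge8$ there is a distribution at which every permutation-invariant dynamics with $\dot H>0$ violates Eq. (1).*

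Now let $N\to\infty$ at fixed $H\in(0,1)$. Then $a\to1-H$, and Eq. (12) recovers the known limit $H_*\to1/3$ [2,7]. For the distributions (13),

$$2p\to1-H,\qquad \Delta\to\tfrac12(1-H)^2,\qquad 2S[L-\Lambda(p,x)]\to H(1-H).$$

The factor in braces tends to $(1-H)(1-3H)/2$, which is positive for $H<1/3$. The threshold $H_*$ is thus asymptotically sharp.

## IV. An example: the tetrahedral gas

### A. The gas and its $N$-state extension

Let $N\ge4$, and allow every collision $\{i,j\}\leftrightarrow\{k,l\}$ among four distinct states, with the common rate $4/[N(N-3)]$. Put $E=1-\sum_jf_j^2$. Apart from the rate, the gain term of state $i$ is $(N-3)[E/2-f_i(1-f_i)]$, and its loss term is $\binom{N-2}2f_i(1-f_i)$. The Boltzmann equation is therefore

$$\dot f_i=2\left[\frac EN-f_i(1-f_i)\right].\tag{15}$$

For $N=4$ this is the tetrahedral gas of Ref. [7], with the same unit of time. It is a convex leveling evolution, since

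$$\dot f_i-\dot f_j=-2(1-f_i-f_j)(f_i-f_j).\tag{16}$$

Unless the gas starts at a "crystal" $(1,0,\dots,0)$, all $f_i$ are positive for $t>0$.

Write $r=a/b$ and $\lambda=2(N-2)/N$. The maximum complexity paths are invariant, and on them Eq. (15) reduces to $\dot r=-\lambda(r-1)$. They consist of complete orbits, so a trajectory that starts off them stays off them.

### B. Maximum complexity path as the slowest attractive trajectory

The paths attract globally, at a rate independent of the number of states. *For every $N\ge4$ and every initial condition,*

$$\Delta(t)\le e^{-2t}\Delta(0).\tag{17}$$

No larger exponent works for all $N$. Both statements are proved in Appendix D.

Next, let $\sigma(f)$ be the entropy production $\dot S$ under Eq. (15). *At fixed entropy, the entropy production is least exactly on the maximum complexity paths:*

$$\sigma(f)>\sigma(g)\quad\text{for }f\ne g.\tag{18}$$

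Since $r$ is a decreasing function of $S$, every trajectory obeys $\dot r\le-\lambda(r-1)$. Thus

$$r(t)-1\le[r(0)-1]\,e^{-\lambda t},\tag{19}$$

with equality on the paths. Among all initial conditions of a given entropy, the one of maximum complexity has the lowest entropy, and hence the highest disequilibrium, at all later times.

Finally, *for every trajectory off the paths, the following limit exists and satisfies*

$$0<\lim_{t\to\infty}e^{3\lambda t}\,(C_{\max}-C)<\infty.\tag{20}$$

Equations (18) and (20) are proved in Appendix E.

### C. Evolution of the tetrahedral gas with time

For $N=4$ no restriction on the entropy is needed. *Every trajectory of the tetrahedral gas off the maximum complexity paths satisfies*

$$\frac{d(C_{\max}-C)}{dt}<0\qquad\text{for all }t>0.\tag{21}$$

On the paths the gap vanishes identically, so this proves Eq. (1). Moreover, *there is an absolute constant $M$ such that, for all initial conditions and all $t\ge0$,*

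$$(C_{\max}-C)(t)\le M\,e^{-3t}\,(C_{\max}-C)(0).\tag{22}$$

This bound is uniform even though the gas can remain near a crystal for an arbitrarily long time. As $\lambda=1$, Eq. (20) shows that the exponent 3 cannot be improved for any trajectory off the paths. The proofs are in Appendix F.

## V. Conclusion

The tendency towards maximum complexity has been established analytically for the tetrahedral gas, together with its sharp exponent. For larger systems the monotone quantities are $D_{\max}-D$ and $C/C_{\max}$. For the gas (15), the original law (1) holds everywhere when $N=4$, holds above $H_*$ for all $N$, and fails somewhere when $N\ge8$. The cases $N=5,6,7$ below $H_*$ are not decided here.

There is an obstruction to extending these laws to arbitrary gases. Suppose a smooth dynamics has equiprobability as a stationary state and obeys any one of the laws (1), (10) or $d(C/C_{\max})/dt\ge0$. Then the $N$ paths are invariant, so their directions are eigenvectors of the linearization at equilibrium. The only linear relation among these directions is that they sum to zero, which forces all the eigenvalues to be equal. A gas with several relaxation times would therefore need a different formulation.

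## Appendix A: Proof of the static comparison

Put $u(x)=x\ln(x/b)-x+b\ge0$. Because $f$ and $g$ share their normalization and entropy,

$$\sum_i(f_i-b)=a-b,\qquad\sum_iu(f_i)=u(a),\qquad\sum_i(f_i-b)^2=(a-b)^2-\Delta.\tag{A1}$$

Averaging $f_2,\dots,f_N$ raises the entropy, so $f_1\le a$, with equality only if $f=g$. Also $f_1\ge1/N>b$. If all $f_i$ exceeded $b$, strict convexity would give $u(f_i)<(f_i-b)u(a)/(a-b)$, and summing would contradict Eq. (A1). Thus $f_N\le b$.

Adding a combination of $1$, $x$ and $u(x)$ to $F$ changes neither the hypothesis nor the conclusion of Eq. (6). We may therefore assume $F(b)=F'(b)=F(a)=0$. By Rolle's theorem, $F''(\xi)=0$ for some $\xi\in(b,a)$.

On $[f_N,\xi]$ the function $F$ is concave and tangent to zero at $b$, so $F\le0$. On $[\xi,a]$ it is convex with nonpositive end values, so again $F\le0$. Hence $\sum F(f_i)\le0=\sum F(g_i)$. In the strict case $F$ vanishes only at $a$ and $b$, and equality forces $f=g$.

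## Appendix B: Proof of the general monotonicity laws

Write $\psi_i=\psi(f_i)$. Both $\psi(x)$ and $(x-b)\psi(x)$ vanish at every $g_i$. Subtracting their sums over $g$ from their sums over $f$ gives

$$\sum_i\psi_i=-LB,\qquad\sum_i(f_i-b)\psi_i=\Delta+bLB.\tag{B1}$$

If $f=g$, all $\psi_i$ vanish and $\dot\Delta=0$. Otherwise their mean, $\bar\psi=-LB/N$, is negative. The function $\psi$ increases from $-\infty$ to $0$ on $(0,b]$ and is nonnegative on $[b,a]$. So there is $c<b$ such that $\psi_i-\bar\psi$ has the sign of $f_i-c$.

By Eq. (9), there is a number $v$ with $\dot f_i\le v$ when $f_i\ge c$, and $\dot f_i\ge v$ when $f_i<c$. Since $\sum\dot f_i=0$,

$$\dot\Delta=2\sum_i(\dot f_i-v)(\psi_i-\bar\psi)\le0.$$

This is Eq. (10).

For Eq. (11) we use a discrete form of Lupaş's inequality for two convex functions [10], which we derive. Let $\langle y,z\rangle=\sum_i(y_i-\bar y)(z_i-\bar z)$. Let $P$ and $Q$ be the $N\times3$ matrices with rows $(1,f_i,\dot f_i)$ and $(1,f_i,\psi_i)$.

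Corresponding $3\times3$ minors of $P$ and $Q$ equal the same Vandermonde determinant times second divided differences of $V$ and $\psi$. Their product is nonpositive, because $V$ is convex and $\psi$ is concave. The Cauchy–Binet formula gives

$$\det(P^TQ)=N\bigl[\langle f,f\rangle\langle\dot f,\psi\rangle-\langle\dot f,f\rangle\langle f,\psi\rangle\bigr]\le0.$$

Here $\langle f,f\rangle=D$, $2\langle\dot f,\psi\rangle=\dot\Delta$ and $2\langle\dot f,f\rangle=\dot D$. By Eq. (B1), $\langle f,\psi\rangle=\Delta+LB/N$. Therefore

$$\dot D\Delta-D\dot\Delta\ge-\dot D\,LB/N.$$

Since $C/C_{\max}=D/(D+\Delta)$, division by $D_{\max}^2$ gives Eq. (11).

## Appendix C: Counterexample for eight or more states

For $N=8$, take $p=0.499$ and $x=1/3000$ in Eq. (13). The entropy is $S_0=0.70977\ldots$. For $N>8$, choose the distribution (13) with this same entropy.

The entropy of (13) grows with $N$ at fixed $p$ or fixed $x$, and it grows with $x$ at fixed $N$. Hence $p\ge0.499$. Also $x>1/8000$ for $N\le16$, because $N=16$ and $x=1/8000$ give $S<0.7095$. These facts bound $\Lambda(p,x)$ from below.

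The entropy of $g$ grows with $N$ and decreases with $a$. It exceeds $0.710$ at $(N,a)=(8,0.851)$, $(9,0.856)$ and $(17,0.877)$. This gives the lower bounds on $a$ in Table I.

To bound $L$ we use

$$L=\frac{(a-b)(1-a)}{S_0+\ln a}<\frac{a(1-a)}{S_0+\ln a},$$

where both expressions decrease with $a$ in the relevant range. For $N=8$ we use the first expression and the exact formula (4) for $\Delta$. For $N\ge9$ we use the second, together with $\Delta>a^2-1/2$.

**Table I.** Bounds at entropy $S_0$.

| $N$ | $a>$ | $L<$ | $\Lambda(p,x)>$ | $2S_0(L-\Lambda)<$ | $\Delta>$ |
|---|---|---|---|---|---|
| $8$ | 0.851 | 0.2255 | 0.068 | 0.224 | 0.229 |
| $9$ to $16$ | 0.856 | 0.2225 | 0.060 | 0.231 | 0.232 |
| $\ge17$ | 0.877 | 0.187 | 0 | 0.266 | 0.269 |

In each row the factor in braces in Eq. (14) is positive.

## Appendix D: Proof of the exponential decrease of the deficit

### 1. Formula for the rate

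Assume $f\ne g$, and define

$$q_i=(f_i-b)\psi_i\ge0,\qquad\mu=\frac{\sum_iq_if_i}{\sum_iq_i}.$$

Insert Eq. (15) in Eq. (8), and use $x(1-x)=b(1-b)+(x-b)(1-b-x)$. With Eq. (B1),

$$-\tfrac14\dot\Delta=(1-b-\mu)(\Delta+bLB)+\left[\frac EN-b(1-b)\right]LB.$$

From Eq. (4), $E=Nab+(N-2)b+\Delta$. Thus $\dot\Delta=-4\omega\Delta$, where

$$\omega=1-b-\mu+\left[ab+b\Bigl(1-\frac2N-\mu\Bigr)+\frac\Delta N\right]\frac{LB}\Delta.\tag{D1}$$

### 2. Upper bound on $\mu$

We claim that

$$\mu\le\tfrac12(f_1+f_2)\le\tfrac12.\tag{D2}$$

It suffices to show that $q_1\le\sum_{i\ge2}q_i$. Since $\psi(x)=[L-\Lambda(x,b)]\ln(x/b)$, we can write

$$(x-b)\psi(x)=k(x)\,u(x)\,[u(a)-u(x)],$$

$$k(x)=\frac{(x-b)\ln(x/b)}{u(x)}\cdot\frac{\Lambda(a,b)-\Lambda(x,b)}{a-x}\cdot\frac{a-x}{u(a)-u(x)}.$$

All three factors are positive and decreasing on $[f_N,f_1]$:

- With $y=\ln(x/b)$, the reciprocal of the first is $(1-e^{-y})^{-1}-y^{-1}$. Its derivative is $y^{-2}-[2\sinh(y/2)]^{-2}>0$, and the singularity at $y=0$ is removable.
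- The second is a chord slope of the increasing concave function $\Lambda(x,b)=\int_0^1x^sb^{1-s}ds$.
- The third is the reciprocal of a chord slope of the convex function $u$. That slope is already positive at $x=f_N$, because $u(a)-u(f_N)\ge u(f_1)>0$.

For $i\ge2$, Eq. (A1) gives $u(a)-u(f_i)\ge u(f_1)$. Hence

$$\sum_{i\ge2}q_i\ge k(f_1)u(f_1)\sum_{i\ge2}u(f_i)=k(f_1)u(f_1)[u(a)-u(f_1)]=q_1.$$

### 3. Lower bound on $B$

We claim that

$$\frac{LB}\Delta\ge\frac1{2\sqrt{ab}}.\tag{D3}$$

Let $\theta(x)=(x-b)u(a)/(a-b)-u(x)$. Then $\sum\theta(f_i)=0$, $\theta'(b)=a/L-1$ and $\theta'(a)=b/L-1$. The function

$$F(x)=\nu\,\theta(x)-\psi(x)-\beta(x-b)(a-x)$$

vanishes at $a$ and $b$. Choose $\nu$ and $\beta$ so that $F'$ also vanishes there. Solving the two linear equations gives

$$\beta=\frac{L^2-ab}{ab\,(a+b-2L)}.$$

By Rolle's theorem, the quadratic $x^2F''=L-\nu x+2\beta x^2$ has two roots in $(b,a)$. It is positive at zero, so $F$ is successively convex, concave and convex.

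Tangency at $b$ and $a$ gives $F\ge0$ on the two convex pieces, and hence on the concave piece between them. Therefore $0\le\sum F(f_i)=LB-\beta\Delta$.

Put $z=\frac12\ln(a/b)$. Then

$$2\sqrt{ab}\,\beta=\frac{(\sinh z/z)^2-1}{\cosh z-\sinh z/z}=\frac{\sum_{n\ge1}2^{2n+1}z^{2n}/(2n+2)!}{\sum_{n\ge1}2n\,z^{2n}/(2n+1)!}\ge1,$$

because $2^{2n-1}\ge n(n+1)$. This proves Eq. (D3).

### 4. The exponent 2

For $N\ge4$, Eq. (D2) gives $1-2/N-\mu\ge0$. Equations (D1) and (D3) then yield

$$\omega\ge1-b-\mu+\frac{\sqrt{ab}}2+\frac\Delta{2N\sqrt{ab}}.\tag{D4}$$

If $a\ge4b$, then $\sqrt{ab}/2\ge b$, and $\omega\ge1/2$.

If $a\le4b$, then $a-b\le\frac32\sqrt{ab}$. Equation (D2), the last identity in Eq. (A1) and the Cauchy–Schwarz inequality give

$$\mu\le b+\frac{a-b}{\sqrt2}\le\frac{a+b}2+\frac{\sqrt{ab}}2\le\frac12-b+\frac{\sqrt{ab}}2.$$

Again $\omega\ge1/2$, and Eq. (17) follows.

For sharpness, take the distributions (13) with $p<1/2$ fixed and $N\to\infty$. Then $\Delta\to2p^2$, $(L-\Lambda)\ln N\to p$ and $\dot S/\ln N\to4p(1-p)$. Hence

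$$\dot\Delta/\Delta=-2(L-\Lambda)\dot S/\Delta\to-4(1-p),$$

which approaches $-2$ as $p\to1/2$.

## Appendix E: Proof of the minimum entropy production and of the asymptotic rate

Equation (15) gives

$$\tfrac12\sigma(f)=-S-\sum_if_i^2\ln f_i-\frac EN\sum_i\ln f_i.$$

Let $\gamma$ be the geometric mean of the $g_i$. For $g$, the quantity $E$ is replaced by $E-\Delta$, so

$$\tfrac12[\sigma(f)-\sigma(g)]=\sum_iF(g_i)-\sum_iF(f_i),\qquad F(x)=x^2\ln\frac x\gamma+\frac EN\ln x.$$

By the arithmetic–geometric mean inequality, $E\ge\sum_{i\ne j}g_ig_j\ge N(N-1)\gamma^2$. Therefore

$$(xF'')'=5+2\ln\frac x\gamma+\frac E{Nx^2}\ge5+\frac{\gamma^2}{x^2}-\ln\frac{\gamma^2}{x^2}\ge6.$$

Equation (6) now proves Eq. (18), and with it Eq. (19).

Next apply Eq. (6) to $F(x)=x^2/(2f_N^2)-\ln x$. Together with Eq. (D3), this gives

$$\frac1{2\sqrt{ab}}\le\frac{LB}\Delta\le\frac L{2f_N^2}.$$

By Eqs. (19) and (A1), the quantities $a$, $b$, $L$, $\mu$ and all $f_i$ equal $1/N+O(e^{-\lambda t})$. Hence $LB/\Delta=N/2+O(e^{-\lambda t})$, and Eq. (D1) gives

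$$4\omega=3\lambda+O(e^{-\lambda t}).$$

The derivative of $\ln(e^{3\lambda t}\Delta)$ is therefore integrable at infinity. Since $H\to1$, Eq. (20) follows.

## Appendix F: Proof of the monotonic decrease of the gap in the tetrahedral gas

In this appendix $N=4$, $a=1-3b$ and $E=6b-12b^2+\Delta$.

### 1. An entropy inequality

We first prove that

$$E\le8b,\qquad\text{that is,}\qquad\Delta\le2b+12b^2.\tag{F1}$$

Let $s(b)=-3b\ln b-(1-3b)\ln(1-3b)$ be the entropy of $g$. It is increasing and concave on $[0,1/4]$, with $s(0)=0$. In particular, $s(b)/b$ decreases.

For $0<y<1$, put $h(y)=-y\ln y-(1-y)\ln(1-y)$, $m=y(1-y)$ and $w=1-4m$. The expansion $h=\ln2-\sum_{j\ge1}w^j/[2j(2j-1)]$ gives

$$\frac{h(y)}m=\sum_{n\ge0}c_nw^n,\qquad c_n=\sum_{j>n}\frac4{2j(2j-1)}\ge\frac1{n+1}.$$

The first coefficients are $c_0=4\ln2$, $c_1=4\ln2-2$ and $c_2=4\ln2-7/3$. On the other hand, $s(b)\le3b\ln(1/b)+3b-\frac92b^2$, so

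$$\frac{s(m/4)}m\le3\ln2+\frac34-\frac9{128}(1-w)+\frac34\sum_{n\ge1}\frac{w^n}n.$$

For $n\ge3$ we have $c_n\ge3/(4n)$. The remaining terms give

$$\frac{h(y)-s(m/4)}m\ge0.013-0.048\,w+0.064\,w^2>0,$$

since the discriminant is negative.

Now let $\ell(x)=-\ln x/(1-x)$, a decreasing function. Then

$$S=\sum_{i<j}f_if_j[\ell(f_i)+\ell(f_j)],\qquad\sum_{i<j}f_if_j=\frac E2.$$

We have $f_j\le1-f_i$ and $m_i\equiv f_i(1-f_i)\le E/2$. Consequently,

$$\ell(f_i)+\ell(f_j)\ge\ell(f_i)+\ell(1-f_i)=\frac{h(f_i)}{m_i}\ge\frac{s(m_i/4)}{m_i}\ge\frac{s(E/8)}{E/2}.$$

Summing gives $s(b)=S\ge s(E/8)$, which is Eq. (F1).

### 2. Strict monotonicity

At $b=1/14$, the left side of Eq. (12) is $\frac{15}{28}\ln11<1.3$ and the right side exceeds $1.5$. Thus $H>H_*$ for $b\ge1/14$. In this range Eq. (21) follows from Eq. (11), because $B>0$ and, by Eq. (16), $\dot D<0$.

Suppose now that $b\le1/14$. Equation (15) gives

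$$\dot E=4\sum_{i<j}f_if_j(f_i+f_j)-E\le E.$$

By Eq. (5), $2L\dot S=-\dot\Delta-\dot D=4\omega\Delta+\dot E$. Hence

$$2L\,\frac{d(S\Delta)}{dt}\le-\Delta\,\bigl[4\omega(2SL-\Delta)-E\bigr].\tag{F2}$$

Since $a\ge11b$, we have $L\ge10b/\ln11>4b$. From $S=\ln(1/a)+3b\ln(a/b)$ and $\ln(1/a)\ge3b$,

$$2SL\ge6b(L+a-b)=6b(1+L-4b)\ge6b.$$

Moreover, $\sqrt{11}\,b\le\sqrt{ab}\le1/4$. Equations (D2) and (D4) therefore give

$$4\omega\ge2+\tfrac52b+2\Delta.$$

By Eq. (F1), $\Delta<6b$. The bracket in Eq. (F2) is thus at least

$$\bigl(2+\tfrac52b+2\Delta\bigr)(6b-\Delta)-E=6b+27b^2-\bigl(3-\tfrac{19}2b\bigr)\Delta-2\Delta^2.$$

This expression decreases with $\Delta$. At the upper bound $\Delta=2b+12b^2$ it equals

$$2b^2(1+9b-144b^2),$$

which is positive for $0<b\le1/14$. This completes the proof of Eq. (21).

### 3. Uniform decay

Write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants. Fix a sufficiently small absolute constant $b_0\le1/64$. Since $b$ increases with time, a trajectory has at most two stages.

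*First stage: $b\le b_0$.* For $i\ge2$ we have $f_i\le2f_i(1-f_i)\le E\le8b$. On $[0,8b]$, scaling shows that $u(x)\asymp(x-b)^2/b$. Put $Y=\sum_{i\ge2}(f_i-b)^2=O(b^2)$. By Eq. (A1),

$$\int_{f_1}^a\ln\frac xb\,dx=\sum_{i\ge2}u(f_i)\asymp\frac Yb.$$

Since $f_1\ge1-24b$, it follows that

$$a-f_1\asymp\frac Y{b\ln(1/b)}\asymp\frac YS.$$

The other identities in Eq. (A1) read

$$\Delta=(a-f_1)(a+f_1-2b)-Y,\qquad3Y=\sum_{2\le i<j}(f_i-f_j)^2+(a-f_1)^2.$$

For small $b_0$ the last term of each is negligible, because $S$ is small and $(a-f_1)^2=O(Y/\ln^2b)$. Therefore

$$S\Delta\asymp Y\asymp(f_2-f_4)^2.$$

By Eq. (16), the ordering of the $f_i$ is preserved, and $(f_2-f_4)^2$ decays at the rate $4(1-f_2-f_4)\ge4(1-16b_0)\ge3$. This gives Eq. (22) during the first stage.

*Second stage: $b\ge b_0$ from a time $t_0$ onward.* Insert Eq. (D3) in Eq. (D1), drop the term in $\Delta$, and then use $\mu\le a$. The result is

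$$4\omega\ge8b+\sqrt{b/a}=\frac8{r+3}+r^{-1/2}\ge3-(r-1).$$

By Eq. (19), $\int_{t_0}^\infty(r-1)\,dt\le r(t_0)-1\le1/b_0$. Hence

$$\Delta(t)\le e^{1/b_0}e^{-3(t-t_0)}\Delta(t_0),\qquad\frac{S(t)}{S(t_0)}\le\frac{\ln4}{s(b_0)}.$$

Combining the two stages proves Eq. (22).
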